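\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\vt}{\vartheta}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Topological mixing for random substitutions]
{Topological mixing for random substitutions without recognizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rust and Spindeler asked which primitive random substitutions generate
topologically mixing subshifts. We answer this for every non-deterministic
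random substitution on two letters: mixing is equivalent to weak mixing. In the
compatible case it holds exactly when the second eigenvalue satisfies
$|\lambda_2|\ge 1$ and the two second-level inflation lengths are coprime. Thus,
unlike in the deterministic theory, the matrix decides the question even when
$|\lambda_2|=1$. On an arbitrary alphabet we settle the case of inflation words
of varying length, and we remove the recognizability hypotheses from the
necessary conditions of Miro, Rust, Sadun and Tadeo.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A homeomorphism $T$ of a compact metric space is {\em topologically mixing} if,
given nonempty open sets $U,V$, we have $U\cap T^{-n}V\ne\emptyset$ for every
large $n$. It is {\em topologically weak mixing} if $T\times T$ is transitive,
that is, if for any two such pairs $(U_1,V_1)$, $(U_2,V_2)$ there are
arbitrarily large $n$ for which both sets $U_i\cap T^{-n}V_i$ are nonempty. No
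measures appear below, so we omit the word ``topologically''.

For a subshift $(X,\sigma)$ with language $\Lk$, and for $u,v\in\Lk$, put
$$
N(u,v)=\{|uw|:\ uwv\in\Lk\}.
$$
Mixing means that each $N(u,v)$ contains all large integers. Weak mixing forces
each $N(u,u)$ to contain two consecutive integers, so it implies
\begin{equation}\label{R}
\gcd N(u,u)=1\quad\mbox{for all } u\in\Lk .
\end{equation}

\medskip

We now describe the subshifts to be studied; \cite{RS} has more background. A
{\em random substitution} $\vt$ on $\Ak=\{0,\ldots,d-1\}$, $d\ge2$, assigns to
each letter $a$ a finite nonempty set $\vt(a)$ of nonempty words. It is
{\em deterministic} if all these sets are singletons. For a word
$w=w_1\cdots w_m$, the set $\vt(w)$ consists of all concatenations
$W_1\cdots W_m$ with $W_i\in\vt(w_i)$, chosen independently; these are the
{\em realizations} of $\vt(w)$. This defines the powers $\vt^k$. The elements
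of the sets $\vt^k(a)$ are the {\em inflation words of level} $k$. Their
subwords are called {\em legal} and form the language $\Lk$. The subshift
$X_\vt$ consists of the two-sided sequences with only legal subwords.

Throughout, $\vt$ is {\em primitive}: for some $k$ and all $a,b\in\Ak$, the
letter $b$ occurs in some word of $\vt^k(a)$. We also assume that some
inflation word has length at least two, since otherwise $X_\vt$ is empty.

Write $|w|_a$ for the number of $a$'s in $w$, and $\Phi(w)$ for the column
vector $(|w|_a)_{a\in\Ak}$. We call $\vt$ {\em compatible} if $\Phi$ is
constant on each $\vt(a)$. These constant values are then the columns of a
primitive matrix $M$, and $\Phi(W)=M^k\Phi(w)$ for $W\in\vt^k(w)$. Its
Perron--Frobenius eigenvalue is denoted by $\lambda_1$. When $d=2$, the other
eigenvalue is denoted by $\lambda_2$. We will use the arithmetic condition
\begin{equation}\label{G}
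\gcd\{|W|:\ W\in\vt^k(a),\ a\in\Ak\}=1\quad\mbox{for all } k\ge1 .
\end{equation}

\medskip

Random substitutions were introduced into the study of quasicrystals by
Godr\`eche and Luck \cite{GL}. Rust and Spindeler \cite{RS} showed that
$X_\vt$ is always transitive, but that the random period doubling subshift is
not mixing. They asked for necessary or sufficient conditions for mixing. The
class in question is large, since it contains every transitive shift of finite
type up to conjugacy \cite{GRS}.

The best results so far are due to Miro, Rust, Sadun and Tadeo \cite{MRST}, and
concern compatible $\vt$. Assuming that $\vt$ is {\em locally recognizable}
(the decomposition of a sequence into inflation words is determined locally),
they proved that mixing implies \eqref{G}, and that the converse holds if $d=2$
and $|\lambda_2|>1$. They also ruled out mixing for irreducible Pisot $\vt$
which have a recognizable word at a sufficiently high level; see \cite{EMM} for
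a family of examples. For aperiodic deterministic substitutions,
recognizability is automatic by Moss\'e's theorem \cite{Mo}. For random ones it
is a real restriction, and it fails already for the random Fibonacci
substitution. These results do not cover $|\lambda_2|=1$ or non-compatible
substitutions.

\medskip

Our first obstruction to mixing is valid for any subshift. Its proof is a
variant of that of \cite[Prop.\ 3.2]{KSS}. For irreducible Pisot random
substitutions, compare also the generic factors constructed in \cite{GMRS}.

\begin{prop}\label{prop-bal}
Suppose that $f(w)=|w|_a-\gamma|w|$ is bounded on $\Lk$, for some letter $a$
and some $\gamma\in(0,1)$. Then the subshift is not weak mixing.
\end{prop}

\begin{proof}
Let $\osc(w)$ be the difference between the largest and the smallest value of
$f$ on the prefixes of $w$. Put $D=\sup_{\Lk}\osc<\infty$ and
$\epsilon=\frac12\min(\gamma,1-\gamma)$, and choose $u\in\Lk$ with
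$\osc(u)>D-\epsilon$. If $uwu\in\Lk$, then
$$
D\ge\osc(uwu)\ge\osc(u)+|f(uw)|,
$$
so $|f(uw)|<\epsilon$. Hence, for every $n\in N(u,u)$, the distance from
$n\gamma$ to $\Z$ is less than $\epsilon$. This cannot hold for both $n$ and
$n+1$.
\end{proof}

On two letters we obtain the following classification.

\begin{theorem}\label{th-main}
Let $\vt$ be a primitive random substitution on two letters which is not
deterministic. Then $X_\vt$ is mixing if and only if it is weak mixing. More
precisely:

{\bf (i)} if $\vt$ is compatible, then $X_\vt$ is mixing if and only if
$|\lambda_2|\ge1$ and \eqref{G} holds;

{\bf (ii)} if $\vt$ is not compatible, then $X_\vt$ is mixing if and only if
\eqref{R} holds. In particular, \eqref{G} implies mixing, unless $X_\vt$ is the
orbit of $\cdots0101\cdots$.
\end{theorem}

\noindent{\bf Remarks.}

1. For $|\lambda_2|>1$, the sufficiency in (i) is essentially in \cite{MRST},
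where it is deduced from the deterministic theorem of Kenyon, Sadun and
Solomyak \cite{KSS}. Our proof treats all $|\lambda_2|\ge1$ at once.

2. The theorem is false for deterministic substitutions. The substitution
\begin{equation}\label{zeta}
\zeta:\quad 0\mapsto001,\qquad 1\mapsto11001
\end{equation}
has eigenvalues $4$ and $1$ and satisfies \eqref{G}. It is weak mixing but not
mixing, while a rearrangement of it is mixing \cite{PS,DK}. By (i), allowing
any additional rearrangement of either image produces a mixing subshift. A
criterion for the deterministic case is given in \cite[Thm.\ 1.4]{KSS}.

3. In (i) it suffices to test \eqref{G} for $k=2$. The two lengths of level $k$
are the entries of $(1,1)M^k$. If this vector vanishes modulo a prime for some
$k$, then $M$ acts nilpotently on the span, modulo that prime, of the vectors
$(1,1)M^j$. That span has dimension at most two, so $(1,1)M^2$ vanishes too.

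4. Condition \eqref{R} says that all powers of the shift are transitive; see
Lemma \ref{lem-res}. If \eqref{G} fails in case (ii), then \eqref{R} may or may
not hold (Example \ref{ex-noncomp}). We do not give an algorithm for deciding
which.

\medskip

Two of the three ingredients of Theorem \ref{th-main} work on any alphabet. We
say that $\vt$ has {\em variable length} if some $\vt^k(a)$ contains words of
different lengths. It has {\em constant length} $\ell$ if all inflation words
of level one have length $\ell$. In the latter case, adapting Dekking's notion
\cite{De}, we say that $\vt$ has a {\em coincidence} if there are a level $j$,
a position $i$ and a letter $c$ such that every $\vt^j(a)$ contains a word with
$c$ at position $i$.

\begin{theorem}\label{th-var}
Let $\vt$ be a primitive random substitution on any alphabet. Suppose that

{\bf (i)} $\vt$ has variable length, or

{\bf (ii)} $\vt$ has constant length and has a coincidence.

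\noindent Then mixing, weak mixing and \eqref{R} are equivalent for $X_\vt$.
\end{theorem}

\begin{theorem}\label{th-nec}
Let $\vt$ be a primitive compatible random substitution on any alphabet. If
$X_\vt$ is weak mixing, then \eqref{G} holds, and $M$ has an eigenvalue other
than $\lambda_1$ of modulus at least one.
\end{theorem}

Theorem \ref{th-nec} contains the two necessary conditions of \cite{MRST}, with
no recognizability assumption and with mixing weakened to weak mixing.

For the third ingredient let $d=2$. Denote by $\alpha(n)$ and $\beta(n)$ the
least and the greatest value of $|w|_0$ among legal words of length $n$.

\begin{prop}\label{prop-exc}
Let $\vt$ be a primitive compatible random substitution on two letters which is
not deterministic. If $|\lambda_2|\ge1$, then $\beta(n)-\alpha(n)\to\infty$ as
$n\to\infty$.
\end{prop}

This is where randomness matters. When $|\lambda_2|=1$, a deterministic
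substitution can have $\liminf(\beta(n)-\alpha(n))<\infty$. In the random
setting, two realizations of the same inflation word can be followed by the
same continuation, so a difference between them is visible at all larger
lengths. We will show that these differences are unbounded. The reason is that
the lattice paths of $01$ and $10$ enclose a nonzero area.

\section{Preliminaries}

Positions in a word are counted from $0$. The first lemma collects standard
facts; compare \cite{RS}.

\begin{lemma}\label{lem-basic}
{\bf (i)} If $w\in\Lk$, then $\vt^k(w)\subset\Lk$.

{\bf (ii)} If $u\in\Lk$ and $k$ is large enough, then every $\vt^k(a)$ contains
a word in which $u$ occurs.

{\bf (iii)} For any $u_1,\ldots,u_m\in\Lk$ there is a legal word of the form
$u_1w_1u_2\cdots w_{m-1}u_m$. Every legal word occurs in $X_\vt$.
\end{lemma}

\begin{proof}
Part (i) follows from the definitions. The condition defining primitivity
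persists when $k$ is increased, and this gives (ii). Applying (ii) to a legal
word of length two and iterating, we find legal words of every length. Inflate
a legal word of length $m$ so that the image of its $i$-th letter contains
$u_i$. This proves the first claim of (iii). Taking $u_1=u_2=u_3$ shows that
legal words extend in both directions, which proves the second.
\end{proof}

\begin{lemma}\label{lem-res}
Assume \eqref{R}. For every $v\in\Lk$ and $m\ge1$ there is $z\in\Lk$ in which
$v$ occurs at positions in all residue classes modulo $m$.
\end{lemma}

\begin{proof}
Let $P(z)\subset\Z/m\Z$ be the set of residues of the positions of $v$ in $z$.
Choose $z\in\Lk$ so that $P(z)$ has maximal size. If $zwz\in\Lk$ and $n=|zw|$,
then $P(zwz)\supset P(z)\cup(P(z)+n)$, and so $P(z)+n=P(z)$. Since
$\gcd N(z,z)=1$, the nonempty set $P(z)$ is all of $\Z/m\Z$.
\end{proof}

For compatible $\vt$, let $\rho>0$ satisfy $M\rho=\lambda_1\rho$ and
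$\sum_a\rho_a=1$. We call $\vt$ {\em balanced} if $\Phi(w)-|w|\rho$ is bounded
on $\Lk$. The next lemma is well known (see \cite{MRST} for the Pisot case),
and we recall the argument.

\begin{lemma}\label{lem-freq}
If $\vt$ is compatible, then $\Phi(w)-|w|\rho=o(|w|)$ for legal $w$. If all
eigenvalues of $M$ other than $\lambda_1$ have modulus less than one, then
$\vt$ is balanced.
\end{lemma}

\begin{proof}
Choose $\kappa<\lambda_1$ larger than the moduli of the other eigenvalues. An
inflation word $W$ of level $j$ has length comparable to $\lambda_1^j$, and
$\Phi(W)-|W|\rho=O(\kappa^j)$. Let $R$ be the maximal length of an inflation
word of level one. Place a legal word $w$ inside an inflation word, and cut $w$
into the maximal blocks of the hierarchy which it contains. At most $2R$ of
these blocks belong to any one level. If $J$ is the highest level used, then
$|w|\ge c\lambda_1^J$ and $\Phi(w)-|w|\rho=O(\sum_{j\le J}\kappa^j)$. Both
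claims follow.
\end{proof}

The following sliding-window lemma is the random version of
\cite[Lemmas 2.1 and 3.4]{KSS}.

\begin{lemma}\label{lem-slide}
Let $d=2$.

{\bf (i)} The increments $\alpha(n+1)-\alpha(n)$ and $\beta(n+1)-\beta(n)$
belong to $\{0,1\}$.

{\bf (ii)} If $\alpha(n)<i\le\beta(n)$, then there is a word $w$ beginning with
$0$ such that $|w|=n$, $|w|_0=i$ and $w1\in\Lk$.
\end{lemma}

\begin{proof}
Part (i) holds because legal words can be both extended and truncated. For
(ii), use Lemma \ref{lem-basic}(iii) to find a legal word whose first $n$
letters include $\beta(n)$ zeros and whose last $n$ letters include $\alpha(n)$
zeros. Move a window of length $n$ along it. The number of zeros changes by at
most one at each step, so at some step it drops from $i$ to $i-1$. At that step
the window loses a $0$ and gains a $1$.
\end{proof}

\begin{defi}
A {\em level-$k$ parsing} of $x\in X_\vt$ consists of a point $y\in X_\vt$ and
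an increasing sequence of integers $(t_i)_{i\in\Z}$, called the {\em cuts},
such that $x_{[t_i,t_{i+1})}\in\vt^k(y_i)$ for all $i$.
\end{defi}

By Lemma \ref{lem-basic}(ii), each central word of $x$ lies in a realization of
$\vt^k(w)$ for some legal $w$. Inflation words of level $k$ have bounded
length, so a diagonal argument shows that $x$ has a level-$k$ parsing. The same
argument shows that, for fixed $g$ and $r$, the points having a level-$k$
parsing with all cuts in $r+g\Z$ form a closed set.

Parsings can be composed. If $(y,(t_i))$ is a level-$k$ parsing of $x$ and
$(z,(s_i))$ is a level-$j$ parsing of $y$, then $(z,(t_{s_i}))$ is a
level-$(k+j)$ parsing of $x$.

\section{Proof of Theorem \ref{th-var}}

Mixing implies weak mixing, which implies \eqref{R}. So we assume \eqref{R},
fix $u,v\in\Lk$, and show that $N(u,v)$ contains all large integers.

\begin{proof}[Proof in case (i)]
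We will arrange for $v$ to occur with bounded gaps, and place between $u$ and
these occurrences a segment whose adjustable length can fill the gaps.

Choose $A,A'\in\vt^j(c)$ with $g:=|A'|-|A|>0$. By Lemma \ref{lem-res}, some
legal word $z$ contains $v$ at positions in all classes modulo $g$. Choose $k$
and words $Z_a\in\vt^k(a)$, $a\in\Ak$, each containing $z$, and put
$R=2\max_a|Z_a|$. In any infinite concatenation of the words $Z_a$, the
positions of $v$ in a given class modulo $g$ form an infinite set with gaps at
most $R$.

Take a legal word $y$ containing the letter $c$ at least $R$ times. Choose
$K\ge k+j$ so large that, for each $a$, some word of $\vt^K(a)$ contains $u$
and some word of $\vt^{K-j}(a)$ contains $y$. Fix $x\in X_\vt$. We choose
realizations of the images of its letters as follows.

\begin{itemize}
\item Let $U\in\vt^K(x_0)$ contain $u$.
\item Apply $\vt^j$ to a word of $\vt^{K-j}(x_1)$ containing $y$. Replace $R$
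of its letters $c$ by $A$ or $A'$, and the other letters in a fixed way. This
gives $W_0,\ldots,W_R\in\vt^K(x_1)$ with $|W_i|=|W_0|+ig$.
\item Let $Z$ be a realization of $\vt^K(x_2x_3\cdots)$ which is a
concatenation of the words $Z_a$. It exists because $K\ge k$.
\end{itemize}

All subwords of the sequences $UW_iZ$ are legal. Hence there is a constant
$n_0$ such that
$$
n_0+ig+q\in N(u,v)
$$
for $0\le i\le R$ and every position $q$ of $v$ in $Z$. Given a large $n$, take
the greatest such $q$ with $q\le n-n_0$ and $q\equiv n-n_0\pmod g$. Then
$n-n_0-q=ig$ with $0\le i\le R$, so $n\in N(u,v)$.
\end{proof}

\begin{proof}[Proof in case (ii)]
Let the length be $\ell\ge2$. Call $(k,p)$ a {\em slot} for a word $w$ if every
$\vt^k(a)$ contains a word in which $w$ occurs at position $p$.

Every legal word $w$ has slots of arbitrarily high level. Indeed, let $(j,i,c)$
be a coincidence. For large $k$, the word $w$ occurs in some word of
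$\vt^k(c)$, say at position $p$, and then $(k+j,\,i\ell^k+p)$ is a slot.
Moreover, if $(k,p)$ is a slot and $K\ge k$, then $(K,p')$ is a slot whenever
$0\le p'<\ell^K$ and $p'\equiv p\pmod{\ell^k}$. To see this, take any word of
$\vt^{K-k}(a)$ and inflate the appropriate letter suitably.

Fix a slot $(k,p)$ for $u$. By Lemma \ref{lem-res}, some legal word $z$
contains $v$ at positions in all classes modulo $\ell^k$. Take a slot for $z$
of some level $K\ge k$. Then $v$ has slots $(K,q)$ with $q$ in any prescribed
class modulo $\ell^k$.

Let $n\ge\ell^K$. Choose a slot $(K,q)$ for $v$ with
$q\equiv n+p\pmod{\ell^k}$, and write
$$
n=m\ell^K+q-p',\qquad 0\le p'<\ell^K .
$$
Then $m\ge1$ and $p'\equiv p\pmod{\ell^k}$, so $(K,p')$ is a slot for $u$.
Apply $\vt^K$ to a legal word of length $m+1$, placing $u$ at position $p'$ in
the image of the first letter and $v$ at position $q$ in the image of the last.
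This shows that $n\in N(u,v)$.
\end{proof}

\section{Proof of Theorem \ref{th-nec}}

In this section $\vt$ is compatible. The main step is a substitute for
Moss\'e's theorem. An extremal word has boundedly many possible first cuts at
every level, whereas a persistent ambiguity would make the number of
possibilities grow exponentially with the level.

\begin{lemma}\label{lem-ext}
Suppose that $\vt$ is not balanced. For every $K\ge1$ there is $x\in X_\vt$
such that the smallest positive cut takes at most $d$ values, as we range over
the level-$K$ parsings of $x$.
\end{lemma}

\begin{proof}
For a linear functional $\phi$ on $\R^d$, abbreviate $\phi(\Phi(w))$ to
$\phi(w)$. Let $R$ be the maximal length of an inflation word of level $K$.
Since $\vt$ is not balanced, there is a functional $\phi_0$ with
$\phi_0(\rho)=0$ which is unbounded above on $\Lk$. Choose $w_0\in\Lk$ with
$\phi_0(w_0)>\phi_0(w)$ for all words $w$ of length at most $R$. The conditions
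$$
\phi(\rho)<0,\qquad \phi(w_0)>\phi(w)\ \mbox{ whenever } |w|\le R
$$
define an open set of functionals. It contains $\phi_0-\epsilon(1,\ldots,1)$
for small $\epsilon>0$. Pick $\phi$ in this set whose coefficients are linearly
independent over $\Q$. By Lemma \ref{lem-freq}, $\phi(w)\to-\infty$ as
$|w|\to\infty$ in $\Lk$. So $\phi$ attains its maximum over $\Lk$ at some word
$u$, and $n:=|u|>R$.

Take $x\in X_\vt$ with $x_{[0,n)}=u$. Consider a level-$K$ parsing $(y,(t_i))$
of $x$, indexed so that $t_0\le0<t_1$. Then $t_1\le R<n$, and $s=x_{[0,t_1)}$
is a suffix of a word in $\vt^K(y_0)$. Let $s'$ be any suffix of any word in
$\vt^K(y_0)$. We may change the realization of $y_0$ while keeping those of
$y_1,y_2,\ldots$, so the word $s'x_{[t_1,n)}$ is legal. The maximality of $u$
gives $\phi(s)\ge\phi(s')$.

Thus $\phi(s)$ is the maximum of $\phi$ over the suffixes of words in
$\vt^K(y_0)$, and it depends only on the letter $y_0$. Since $\phi$ is
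injective on $\Z^d$, the same is true of $\Phi(s)$, and hence of $t_1=|s|$.
\end{proof}

\begin{prop}\label{prop-rec}
Suppose that $\vt$ is not balanced. For every $k\ge1$ there is $x\in X_\vt$
such that any two level-$k$ parsings of $x$ have a cut in common.
\end{prop}

\begin{proof}
Otherwise every point of $X_\vt$ has two level-$k$ parsings with disjoint sets
of cuts. We claim that every point then has $2^n$ parsings of level $nk$ with
pairwise disjoint sets of cuts. Assume this for $n-1$, and let $(y,(t_i))$ and
$(y',(t_i'))$ be two disjoint level-$k$ parsings of $x$. Compose the first with
$2^{n-1}$ disjoint level-$(n-1)k$ parsings of $y$, and the second with
$2^{n-1}$ such parsings of $y'$. The cuts of the first family form disjoint
subsets of $\{t_i\}$, and those of the second form disjoint subsets of
$\{t_i'\}$. This proves the claim. When $2^n>d$, it contradicts
Lemma \ref{lem-ext} with $K=nk$.
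\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nec}]
Let $X_\vt$ be weak mixing. Since $0<\rho_a<1$, Proposition \ref{prop-bal}
shows that $\vt$ is not balanced. The assertion about eigenvalues now follows
from Lemma \ref{lem-freq}.

Suppose that $g\ge1$ divides the lengths of all inflation words of level $k$.
The cuts of a level-$k$ parsing then lie in a single class modulo $g$, which we
call its {\em phase}. By Proposition \ref{prop-rec}, there is $x$ whose
level-$k$ parsings all have the same phase $r$. The points that have a parsing
of some other phase form a closed set. So there is $s$ such that every point
agreeing with $x$ on $[-s,s]$ admits only the phase $r$.

Put $z=x_{[-s,s]}$ and let $n\in N(z,z)$. There is $x'\in X_\vt$ such that both
$x'$ and $\sigma^nx'$ agree with $x$ on $[-s,s]$. Shifting a parsing of $x'$
gives a parsing of $\sigma^nx'$ of phase $r-n$. Therefore $g$ divides $n$. By
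\eqref{R} we get $g=1$, which is \eqref{G}.
\end{proof}

\section{Proof of Proposition \ref{prop-exc}}

Now $d=2$ and $\vt$ is compatible. Let $L=(L_0,L_1)>0$ and $\xi=(\xi_0,\xi_1)$
be left eigenvectors of $M$ for $\lambda_1$ and $\lambda_2$. They are linearly
independent, so
$$
\Delta:=\xi_0L_1-\xi_1L_0\ne0 .
$$
Write $L(w)=L\,\Phi(w)$ and $\xi(w)=\xi\,\Phi(w)$. We regard $L(w)$ as the
width of $w$ and $\xi(w)$ as its height.

Let $F=(F_0,F_1)$, where $F_a$ is an integrable function on $[0,L_a)$, and let
$\tau\in\R$. For a word $w=w_1\cdots w_m$ define a function $\br{w}_{F,\tau}$
on $\R$ by
$$
\br{w}_{F,\tau}(t)=\tau\,\xi(w_1\cdots w_{i-1})
+F_{w_i}\bigl(t-L(w_1\cdots w_{i-1})\bigr)
$$
when $L(w_1\cdots w_{i-1})\le t<L(w_1\cdots w_i)$, and by zero outside
$[0,L(w))$. The next lemma says that no choice of $F$ can make the functions of
two different rearrangements of a word nearly equal.

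\begin{lemma}\label{lem-area}
Let $w\ne w'$ and $\Phi(w)=\Phi(w')$. There is $c>0$ such that, for all $F$ and
$\tau$,
$$
\int_\R\bigl|\br{w}_{F,\tau}-\br{w'}_{F,\tau}\bigr|\,dt\ \ge\ c\,|\tau| .
$$
\end{lemma}

\begin{proof}
We omit the subscripts $F,\tau$. Put $g=\br{01}-\br{10}$. The integrals of
$F_0$ and $F_1$ cancel in the integral of $g$, which leaves
\begin{equation}\label{area}
\int_\R g\,dt=\tau\xi_0L_1-\tau\xi_1L_0=\tau\Delta .
\end{equation}
Since $01$ and $10$ have the same width and the same height, for any words
$p,s$ we have
$$
\br{p01s}(t)-\br{p10s}(t)=g(t-L(p)) .
$$
Fix a sequence of transpositions of adjacent letters which turns $w$ into $w'$.
Adding the corresponding identities gives
$$
\br{w}-\br{w'}=\nu*g ,
$$
where $\nu$ is a finitely supported signed measure which does not depend on $F$
or $\tau$. We have $\nu\ne0$, because $\br{w}\ne\br{w'}$ for $\tau=0$,
$F_0\equiv0$, $F_1\equiv1$.

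A nonzero finitely supported measure has a nonzero moment. Let $m\ge0$ be the
least integer with $\mu:=\int s^m\,d\nu(s)\ne0$. Expanding $(s+t)^m$ and using
\eqref{area}, we obtain
$$
\int_\R t^m(\nu*g)(t)\,dt=\iint(s+t)^m\,d\nu(s)\,g(t)\,dt=\mu\,\tau\Delta .
$$
The function $\nu*g$ vanishes outside $[0,L(w)]$, so the lemma holds with
$c=|\mu\Delta|/L(w)^m$.
\end{proof}

For a word $W$ and $0\le t<L(W)$, let $h_W(t)=\xi(p)$, where $p$ is the longest
prefix of $W$ with $L(p)\le t$. All words of $\vt^k(a)$ have width
$\lambda_1^kL_a$. Define their upper and lower envelopes on $[0,L_a)$ by
$$
U_{k,a}(t)=\max_{W\in\vt^k(a)}h_W(\lambda_1^kt),\qquad
D_{k,a}(t)=\min_{W\in\vt^k(a)}h_W(\lambda_1^kt),
$$
and put
$$
s_k(a)=\int_0^{L_a}(U_{k,a}-D_{k,a})\,dt,\qquad
S_k=\rho_0s_k(0)+\rho_1s_k(1)\ge0 .
$$

\begin{lemma}\label{lem-env}
If $\vt$ is not deterministic, then there is $c'>0$ such that
$S_{k+1}\ge S_k+c'|\lambda_2|^k$ for all $k\ge1$.
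\end{lemma}

\begin{proof}
Write $U_k=(U_{k,0},U_{k,1})$, $D_k=(D_{k,0},D_{k,1})$ and $\tau=\lambda_2^k$.
A word of $\vt^{k+1}(a)$ is obtained from some $w\in\vt(a)$ by applying $\vt^k$
to each letter independently. This multiplies widths by $\lambda_1^k$ and
heights by $\tau$. Therefore
\begin{equation}\label{rec}
U_{k+1,a}(t)=\max_{w\in\vt(a)}\br{w}_{U_k,\tau}(\lambda_1t),\qquad
D_{k+1,a}(t)=\min_{w\in\vt(a)}\br{w}_{D_k,\tau}(\lambda_1t).
\end{equation}
For each $w\in\vt(a)$,
\begin{equation}\label{int}
\int_\R\bigl(\br{w}_{U_k,\tau}-\br{w}_{D_k,\tau}\bigr)\,dt
=\sum_bM_{ba}\,s_k(b).
\end{equation}
Hence $\lambda_1s_{k+1}(a)\ge\sum_bM_{ba}s_k(b)$ for both letters $a$.

For some letter $a^*$ there are distinct $w,w'\in\vt(a^*)$. In \eqref{rec} for
this letter, keep only $w$ and $w'$, and use the relations
$$
\max(x,y)=\tfrac12(x+y)+\tfrac12|x-y|,\qquad \min(x,y)\le\tfrac12(x+y).
$$
By \eqref{int} and Lemma \ref{lem-area} with $F=U_k$, we get
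$$
\lambda_1s_{k+1}(a^*)\ge\sum_bM_{ba^*}s_k(b)+\frac c2\,|\lambda_2|^k .
$$
Multiply the inequality for each letter $a$ by $\rho_a$ and add. Since
$M\rho=\lambda_1\rho$, the lemma follows with $c'=c\rho_{a^*}/(2\lambda_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exc}]
Fix $C>0$. Since $|\lambda_2|\ge1$, Lemma \ref{lem-env} gives $S_k\to\infty$.
So we can find $k$, $a$, words $W,W'\in\vt^k(a)$, and prefixes $p$ of $W$ and
$p'$ of $W'$, such that
$$
|L(p)-L(p')|\le\max(L_0,L_1),
$$
while $|\xi(p)-\xi(p')|$ is as large as we wish. The vector $\Phi(p)-\Phi(p')$
is then long and lies at bounded distance from $\ker L$. As $L>0$, we may
assume that its two coordinates have opposite signs and exceed $C$ in absolute
value.

By symmetry let $|p|\le|p'|$, and let $p''$ be the prefix of $p'$ of length
$|p|$. For one of the two letters $b$,
$$
|p|_b\ge|p'|_b+C\ge|p''|_b+C .
$$
Write $W=pq$ and $W'=p''q'$. Since $\Phi(W)=\Phi(W')$, the words $q$ and $q'$
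have the same length, and their numbers of zeros differ by at least $C$.

Take $x\in X_\vt$ with $x_0=a$, and a realization $Z$ of
$\vt^k(x_1x_2\cdots)$. All subwords of $qZ$ and of $q'Z$ are legal. Comparing
their prefixes of length $n$, we see that $\beta(n)-\alpha(n)\ge C$ for every
$n\ge|q|$.
\end{proof}

\section{Proof of Theorem \ref{th-main}, examples, and open questions}

Two more lemmas are needed. The first adapts the lattice-point argument of
\cite[Prop.\ 3.6]{KSS}.

\begin{lemma}\label{lem-mix}
Let $d=2$ and let $\vt$ be compatible. If \eqref{G} holds and
$\beta(n)-\alpha(n)\to\infty$, then $X_\vt$ is mixing.
\end{lemma}

\begin{proof}
Given $u,v\in\Lk$, choose $k$, a word $A\in\vt^k(0)$ containing $u$, and a word
$B\in\vt^k(1)$ containing $v$. The lengths $\ell_0=|A|$ and $\ell_1=|B|$ are
coprime. It suffices to find, for every large $t$, a word $w$ beginning with
$0$ such that
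\begin{equation}\label{goal}
w1\in\Lk,\qquad \ell_0|w|_0+\ell_1|w|_1=t .
\end{equation}
Indeed, $\vt^k(w1)$ then has a realization which begins with $A$ and ends with
$B$, so $t\in N(A,B)$.

Put
$$
m(n)=\lfloor(\alpha(n)+\beta(n))/2\rfloor,\qquad
f(n)=\ell_0m(n)+\ell_1(n-m(n)).
$$
By Lemma \ref{lem-slide}(i), the increments of $m$ are $0$ or $1$, so those of
$f$ are $\ell_1$ or $\ell_0$. Choose $R$ such that each integer in
$[0,\max(\ell_0,\ell_1))$ equals $\ell_0r+\ell_1s$ for some integers $r,s$ with
$|r|,|s|\le R$. Every large $t$ can then be written as
$$
t=f(n)+\ell_0r+\ell_1s,\qquad |r|,|s|\le R,
$$
where $n\to\infty$ with $t$. Let $n'=n+r+s$ and $i=m(n)+r$. Then
$t=\ell_0i+\ell_1(n'-i)$ and $|i-m(n')|\le3R$. For large $t$ we have
$\beta(n')-\alpha(n')>6R+2$, and hence $\alpha(n')<i\le\beta(n')$.
Lemma \ref{lem-slide}(ii) now provides a word satisfying \eqref{goal}.
\end{proof}

\begin{lemma}\label{lem-GR}
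Let $d=2$, and suppose that $00$ or $11$ is legal. Then \eqref{G} implies
\eqref{R}.
\end{lemma}

\begin{proof}
Assume that $00$ is legal and that $N(u,u)\subset p\Z$ for some $u\in\Lk$ and
some prime $p$. Choose $k$ and words $U_a\in\vt^k(a)$, $a=0,1$, containing $u$.
If $awa$ is legal, then
\begin{equation}\label{cong}
|U_a|+|W|\equiv0\pmod p\quad\mbox{for all } W\in\vt^k(w),
\end{equation}
because this number belongs to $N(u,u)$. Each letter $b$ occurs in some such
$w$, by Lemma \ref{lem-basic}(iii). Changing the realization of that one letter
shows that all words of $\vt^k(b)$ have length congruent to $|U_b|$.

Applying \eqref{cong} to $00$ gives $p\mid|U_0|$. One of the words $11$ and
$010$ is legal, and applying \eqref{cong} to it gives $p\mid|U_1|$. So
\eqref{G} fails at level $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Suppose that $\vt$ is compatible. Weak mixing implies $|\lambda_2|\ge1$ and
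\eqref{G}, by Theorem \ref{th-nec}. These two conditions imply mixing, by
Proposition \ref{prop-exc} and Lemma \ref{lem-mix}. Since mixing implies weak
mixing, the compatible case is proved.

Suppose that $\vt$ is not compatible. We check that Theorem \ref{th-var}
applies. This is clear if $\vt$ has variable length. Otherwise all words of
$\vt(b)$ have a common length $\ell_b$, and for some letter $a$ there are
$w,w'\in\vt(a)$ with $\Phi(w)-\Phi(w')=(m,-m)^T$, $m\ne0$. Realizations of
$\vt(w)$ and $\vt(w')$ belong to $\vt^2(a)$, and their lengths differ by
$m(\ell_0-\ell_1)$. Hence $\ell_0=\ell_1$, and $\vt$ has constant length. The
words $w$ and $w'$ differ at some position $i$, so one of them agrees at that
position with a word of $\vt(1-a)$. This is a coincidence.

Thus mixing, weak mixing and \eqref{R} are equivalent. The last assertion of
(ii) follows from Lemma \ref{lem-GR}.
\end{proof}

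\begin{example}\label{ex-noncomp}
The rule $0\mapsto\{01,1\}$, $1\mapsto\{0\}$ is not compatible. It satisfies
\eqref{G} and $00$ is legal, so its subshift is mixing. By contrast, the random
Fibonacci substitution $0\mapsto\{01,10\}$, $1\mapsto\{0\}$ is compatible with
$|\lambda_2|<1$. We recover the result of \cite{MRST} that it is not mixing.

When \eqref{G} fails, a non-compatible rule can behave in either way. If
$\vt(0)=\vt(1)=\{00,01,10,11\}$, then $X_\vt$ is the full shift. If
$\vt(0)=\vt(1)=\{00,01\}$, then $N(1,1)\subset2\Z$.
\end{example}

\begin{example}\label{ex-three}
Theorem \ref{th-main} does not extend to three letters. Let
$$
\vt(0)=\vt(2)=\{021,\,201\},\qquad \vt(1)=\{11021,\,11201\}.
$$
This rule is compatible and not deterministic. It satisfies \eqref{G} and has
eigenvalues $4,1,0$. In the subshift $X_\zeta$ of \eqref{zeta}, every run of
zeros has length two. The points of $X_\vt$ arise from those of $X_\zeta$ by
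rewriting each such run, independently, as $02$ or $20$. Let $\pi$ be the
letter map sending $2$ to $0$. If $u$ and $v$ begin and end with $1$, then
$N(u,v)$ equals the set $N(\pi u,\pi v)$ computed in $X_\zeta$. So $X_\vt$,
like $X_\zeta$, is weak mixing but not mixing.
\end{example}

\noindent{\bf Open questions.}

\smallskip

{\bf 1.} On three or more letters, the question of Rust and Spindeler is not
settled here for the substitutions outside Theorem \ref{th-var}. For the
compatible ones we have only the necessary conditions of Theorem \ref{th-nec}.
As Example \ref{ex-three} indicates, this class includes disguised
deterministic substitutions. Is there a natural condition which excludes them
and restores the equivalence of mixing and weak mixing?

\smallskip

{\bf 2.} Is \eqref{R} decidable for non-compatible random substitutions? On two
letters, Lemma \ref{lem-GR} reduces this to the case where \eqref{G} fails. A
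positive answer would make part (ii) of Theorem \ref{th-main} as effective as
part (i).

\begin{thebibliography}{99}

\bibitem{De} F. M. Dekking, {\em The spectrum of dynamical systems arising from
substitutions of constant length}, Z. Wahrsch. Verw. Gebiete {\bf 41} (1978),
221--239.

\bibitem{DK} F. M. Dekking and M. Keane, {\em Mixing properties of
substitutions}, Z. Wahrsch. Verw. Gebiete {\bf 42} (1978), 23--33.

\bibitem{EMM} G. B. Escolano, N. Ma\~nibo and E. D. Miro, {\em Mixing
properties and entropy bounds of a family of Pisot random substitutions},
arXiv:2103.04866.

\bibitem{GL} C. Godr\`eche and J. M. Luck, {\em Quasiperiodicity and randomness
in tilings of the plane}, J. Stat. Phys. {\bf 55} (1989), 1--28.

\bibitem{GMRS} P. Gohlke, A. Mitchell, D. Rust and T. Samuel, {\em Rauzy
fractals of random substitutions}, arXiv:2401.06732.

\bibitem{GRS} P. Gohlke, D. Rust and T. Spindeler, {\em Shifts of finite type
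and random substitutions}, Discrete Contin. Dyn. Syst. {\bf 39} (2019),
5085--5103.

\bibitem{KSS} R. Kenyon, L. Sadun and B. Solomyak, {\em Topological mixing for
substitutions on two letters}, Ergodic Theory Dynam. Systems {\bf 25} (2005),
1919--1934; arXiv:math/0406503.

\bibitem{MRST} E. D. Miro, D. Rust, L. Sadun and G. Tadeo, {\em Topological
mixing of random substitutions}, Israel J. Math. {\bf 255} (2023);
arXiv:2103.02361.

\bibitem{Mo} B. Moss\'e, {\em Puissances de mots et reconnaissabilit\'e des
points fixes d'une substitution}, Theoret. Comput. Sci. {\bf 99} (1992),
327--334.

\bibitem{PS} K. Petersen and L. Shapiro, {\em Induced flows}, Trans. Amer.
Math. Soc. {\bf 177} (1973), 375--390.

\bibitem{RS} D. Rust and T. Spindeler, {\em Dynamical systems arising from
random substitutions}, Indag. Math. {\bf 29} (2018), 1131--1155;
arXiv:1707.09836.

\end{thebibliography}

\end{document}
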